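\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Im}}
\newcommand{\hd}{\frac d2}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\tL}{\widetilde L}
\newcommand{\tC}{\widetilde C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bQ}{\overline{\mathcal Q}}
\newcommand{\bD}{\overline{\mathcal D}}
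\newcommand{\bProof}{\noindent{\bf Proof: }}
\newcommand{\eProof}{\hfill$\Box$\medskip}

\title{\bf A short proof of the low Mach number limit for a compressible two-fluid model with ill-prepared data in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Li and Y.~Li recently justified the low Mach number limit for a viscous two-fluid model with algebraic closure on the $d$-dimensional torus, $d\ge2$, for large ill-prepared data in critical Besov spaces. We give a much shorter proof of their theorem. It rests on two estimates for Galerkin approximations. The first is a linear bound for the high-frequency tail, which does not involve the limiting flow. The second compares the low frequencies with the limiting flow by means of a single corrector. No explicit resonance coefficients are needed, and no local well-posedness theory for the two-fluid model is assumed. The convergence rate of the non-oscillating part improves from $\ep^{\theta/(3+\theta)}$ to $\ep^{\theta/3}$.
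\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\mathbb T=\prod_{i=1}^d\mathbb R/2\pi\mathbf a^i\mathbb Z$, with $d\ge2$ and arbitrary $\mathbf a^i>0$. At Mach number $\ep\in(0,1]$, two viscous fluids with a common velocity and a common pressure obey
\begin{equation}\label{TF}
\left\{\begin{aligned}
&\p_tR+\Div(Ru)=0,\qquad \p_tQ+\Div(Qu)=0,\\
&(R+Q)(\p_tu+u\cdot\nabla u)+\ep^{-2}\nabla P(R,Q)=\mu\Delta u+(\mu+\lambda)\nabla\Div u .
\end{aligned}\right.
\end{equation}
Here $R,Q>0$ are the partial densities, $\mu>0$ and $\nu:=2\mu+\lambda>0$. The pressure is given by the algebraic closure
\[
P=\mathcal Z^{\gamma_+},\qquad Q=\mathcal Z^\gamma-R\mathcal Z^{\gamma-1},\qquad \mathcal Z\ge R,\qquad \gamma=\gamma_+/\gamma_-,\qquad\gamma_\pm>1 .
\]

Weak solutions of this model were studied by Bresch et al.\ \cite{BMZ} and by Novotn\'y and Pokorn\'y \cite{NP}, and strong solutions by Piasecki and Zatorska \cite{PZ}. Li et al.\ \cite{LLZ} obtained the low Mach number limit, with rates, for well-prepared data. For ill-prepared data on a torus, the acoustic waves do not disperse. In the case of one fluid, Masmoudi \cite{M} and Danchin \cite{D02} analysed them with the filtering method of Schochet \cite{S}. On the whole space, Fujii \cite{F} treated large data of critical regularity.

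The two-fluid problem with large, ill-prepared, critical data was solved by S.~Li and Y.~Li \cite{LL}. Their proof combines Fujii's splitting into three frequency ranges with a strategy that they attribute to earlier work of S.~Li, and it is long. Our purpose is to prove their full theorem by a short argument.

\subsection{Reformulation and the limiting equations}
The map $\xi\mapsto\xi^\gamma-R\xi^{\gamma-1}$ has derivative $\xi^{\gamma-2}(\gamma(\xi-R)+R)>0$ for $\xi\ge R$. By the implicit function theorem, $P$ is real analytic on $(0,\infty)^2$ and $\p_RP,\p_QP>0$. We use nothing else about the closure.

Fix $R^0,Q^0>0$, write $(R,Q)=(R^0+\ep a,Q^0+\ep b)$, and prescribe data $(a_0,b_0,u_0)$ independent of $\ep$. Set
\[
(c_1,c_2,\bar\mu,\bar\nu)=\frac{\big(\p_RP(R^0,Q^0),\,\p_QP(R^0,Q^0),\,\mu,\,\nu\big)}{R^0+Q^0},\qquad c_0=\sqrt{c_1R^0+c_2Q^0},
\]
and make the invertible linear change of unknowns
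\[
\sigma=\frac{c_2(Q^0a-R^0b)}{c_0^2},\qquad q=\frac{c_1a+c_2b}{c_0},\qquad n=(n_1,n_2)=(\sigma,q),\qquad X=(\sigma,q,u).
\]
Let $\cP^\perp=\nabla\Delta^{-1}\Div$, $\cP=1-\cP^\perp$ and $\cA=\bar\mu\Delta\cP+\bar\nu\nabla\Div$. Then \eqref{TF} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_t\sigma+\Div(\sigma u)=0,\qquad \p_tq+\Div(qu)+\tfrac{c_0}\ep\Div u=0,\\
&\p_tu+u\cdot\nabla u+\tfrac{c_0}\ep\nabla q-\cA u=g:=I(\ep n)\cA u-\ep^{-1}H(\ep n)\nabla n .
\end{aligned}\right.
\end{equation}
Here $H\nabla n=H_1\nabla\sigma+H_2\nabla q$, and $I,H_1,H_2$ are analytic near $0\in\mathbb R^2$ and vanish at $0$. Splitting off the linear part of $H$, we obtain
\begin{equation}\label{abs}
\p_tX+\ep^{-1}LX-\cD X+\cQ(X,X)=r,\qquad X(0)=X_0,
\end{equation}
where $LX=c_0(0,\Div u,\nabla q)$, $\cD X=(0,0,\cA u)$, the bilinear map $\cQ$ is symmetric, and
\begin{align*}
\cQ(X,X)&=\Big(\Div(\sigma u),\ \Div(qu),\ u\cdot\nabla u+\sum_{i,l=1}^2\kappa_{il}n_i\nabla n_l\Big),\qquad\kappa_{il}=\p_iH_l(0),\\
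r&=\big(0,\ 0,\ I(\ep n)\cA u-\ep^{-1}\widetilde H(\ep n)\nabla n\big),\qquad\widetilde H(y)=H(y)-H'(0)y .
\end{align*}

Write $\underline f$ for $f$ minus its mean. The operator $L$ is skew-adjoint in $L^2$. The orthogonal projections onto $\Ran L$ and $\Ker L$ are $\PP^\perp X=(0,\underline q,\cP^\perp u)$ and $\PP=1-\PP^\perp$. With the unitary group $\cL(\tau)=e^{-\tau L}$, define
\[
\cQ_\tau(A,B)=\cL(-\tau)\cQ(\cL(\tau)A,\cL(\tau)B),\qquad\cD_\tau=\cL(-\tau)\cD\cL(\tau).
\]
Let $\bQ$ and $\bD$ be their averages $\lim_{S\to\infty}S^{-1}\int_0^S(\cdot)\,d\tau$; see Section \ref{sec:op}. The filtered unknown is
\[
Y_\ep=\cL(-t/\ep)X=U_\ep+V_\ep,\qquad U_\ep=\PP X,\qquad V_\ep=\cL(-t/\ep)\PP^\perp X .
\]
Its limit will be $Y=U+V$. Here $U=(\sigma_*,q_*,v)\in\Ker L$, the constant $q_*$ is the mean of $q_0$, $V\in\Ran L$, and
\begin{gather}
\p_t\sigma_*+v\cdot\nabla\sigma_*=0,\qquad\p_tv+\cP(v\cdot\nabla v)=\bar\mu\Delta v,\qquad U(0)=\PP X_0,\label{limU}\\
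\p_tV+\bQ(V+2U,V)=\tfrac{\bar\nu}2\Delta V,\qquad V(0)=\PP^\perp X_0.\label{limV}
\end{gather}

\subsection{The main theorem}
We write $B^\alpha=B^\alpha_{2,1}(\mathbb T)$, with norm $\n\cdot_\alpha$. The dyadic blocks are $f_j=\Delta_jf$, $j\ge j_0$, and the lowest one is the mean (Section \ref{sec:pre}). Put
\[
\FF^\alpha_T=\tL^\infty_T(B^\alpha)\cap L^1_T(B^{\alpha+2}),\qquad\GG^\alpha_T=\tL^\infty_T(B^\alpha)\cap\tL^2_T(B^{\alpha+1}).
\]
With $h_j=1+\ep2^j$, the energy of $X$ is
\begin{equation}\label{E}
\begin{aligned}
E^\ep_T={}&\sum_{j\ge j_0}2^{j(\hd-1)}\Big(2^j\n{\sigma_j}_{L^\infty_T(L^2)}+h_j\n{q_j}_{L^\infty_T(L^2)}+\n{u_j}_{L^\infty_T(L^2)}\Big)\\
&+\sum_{j>j_0}2^{j(\hd+1)}\Big(h_j^{-1}\n{q_j}_{L^1_T(L^2)}+\n{u_j}_{L^1_T(L^2)}\Big).
\end{aligned}
\end{equation}

\begin{Theorem}\label{main}
Let $0<\theta<1$, $s=\hd-1-\theta$ and $(a_0,b_0,u_0)\in B^\hd\times B^\hd\times B^{\hd-1}$. There is $T^*\in(0,\infty]$ such that \eqref{limU} has a unique solution with
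\[
\sigma_*\in\tC_{T^*}(B^\hd),\qquad v\in\tC_{T^*}(B^{\hd-1}),\qquad\underline v\in L^1_{T^*}(B^{\hd+1}).
\]
For any such $T^*$, \eqref{limV} has a unique solution $V\in\tC_{T^*}(B^{\hd-1})\cap L^1_{T^*}(B^{\hd+1})$ with values in $\Ran L$. Set
\[
\cM=\n{\sigma_*}_{\tL^\infty_{T^*}(B^\hd)}+|q_*|+\n v_{\tL^\infty_{T^*}(B^{\hd-1})}+\n{\underline v}_{L^1_{T^*}(B^{\hd+1})}+\n V_{\FF^{\hd-1}_{T^*}} .
\]
For every finite $T_0\le T^*$ there is $\ep_0>0$ such that, for $0<\ep\le\ep_0$, \eqref{sys} has a unique solution with
\[
(a,b)\in\tC_{T_0}(B^\hd),\qquad u\in\tC_{T_0}(B^{\hd-1})\cap L^1_{T_0}(B^{\hd+1}).
\]
It has the following properties.
\begin{enumerate}
\item[(1)] {\bf Uniform bounds:} $E^\ep_{T_0}\le C\cM$, and $|\ep a|\le R^0/2$, $|\ep b|\le Q^0/2$ on $[0,T_0]\times\mathbb T$.
\item[(2)] {\bf Decay properties:}
\[
\n{\sigma-\sigma_*}_{\tL^\infty_{T_0}(B^s)}+\n{\cP u-v}_{\FF^s_{T_0}}\le K\ep^{\theta/3},\qquad\n{V_\ep-V}_{\GG^s_{T_0}}\le K\tau^*(\ep).
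\]
\item[(3)] {\bf Critical convergence:} as $\ep\to0$,
\[
\ep\n{(a,b)}_{\tL^\infty_{T_0}(B^\hd)}+\n{\sigma-\sigma_*}_{\tL^\infty_{T_0}(B^\hd)}+\n{\cP u-v}_{\FF^{\hd-1}_{T_0}}+\n{V_\ep-V}_{\GG^{\hd-1}_{T_0}}\longrightarrow0 .
\]
\end{enumerate}
The function $\tau^*$ is increasing and tends to $0$ as $\ep\to0$. Both $C$ and $\tau^*$ are independent of the data and of $T_0$, while $K$ depends on them only through $\cM$ and $T_0$.
\end{Theorem}

\begin{Remark}\rm
This contains \cite[Theorem 1.1]{LL}. In the notation of that paper, $\rho_\ep=\underline\sigma$, $\vartheta_\ep=(R^0/c_0)\underline q$, $\rho=\underline{\sigma_*}$ and $\boldsymbol w=\underline v$. For any fixed $\beta_0>0$, we have $h_j\approx1$ if $2^j<\beta_0/\ep$, and $h_j\approx\ep2^j$ otherwise. Hence $E^\ep_{T_0}$ is equivalent to the hybrid norm bounded there. The mean of the velocity is included in our norms of $\cP u-v$. Part (2) is slightly stronger than in \cite{LL}, where the rate is $\ep^{\theta/(3+\theta)}$ and $V_\ep-V$ is measured in $B_{2,2}$ norms.
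\end{Remark}

\begin{Remark}\rm
Equation \eqref{limV} is the acoustic limit equation of \cite{LL}, whose terms $\cQ_1(V,V)$ and $\cQ_2(U,V)$ are $\bQ(V,V)$ and $2\bQ(U,V)$. Two misprints should be kept in mind when comparing. The factor $2$ in the definition of $\cQ_1^\ep$ there must be dropped for the filtered equation to hold, and $\Ker L$ and $\Ran L$ are interchanged in the statement of the theorem.
\end{Remark}

\subsection{Difficulties and ideas}
The energy $E^\ep_T$ is large and critical, so an estimate of it does not close by itself. As in \cite{LL}, we show that the high frequencies are small and that the low ones are close to the limit. Four things make this short.

First, we replace the sharp cutoff at frequency $\zeta$ by the weight $\min\{1,2^j/\zeta\}$. The weighted energy satisfies a \emph{linear} Gr\"onwall inequality (Proposition \ref{tail}). There is no middle range of frequencies and no coupling with the low ones. This is a form of the frequency envelope method, which Guo, Yang and Zhang \cite{GYZ} developed for compressible flows. The closest use we know is by Li et al.\ \cite{LLLY}. They combine an envelope with a low-frequency corrector to pass to the limit for rotating flows in $\mathbb R^3$, whose existence and uniform bounds were already known. Here the envelope also yields existence and the uniform bounds.

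Second, we treat the limiting operators as time averages, as in \cite{JL}. They inherit the bounds of $\cQ$, and their cancellations follow from the wave equation. The collinearity of the resonances is the observation of \cite{M,D02}.

Third, a single corrector of Schochet's type \cite{S}, the time integral of the truncated oscillating terms, gives both rates (Proposition \ref{decay}).

Finally, both estimates hold for Galerkin approximations, so the continuation argument concerns an ordinary differential equation. Uniqueness follows by the logarithmic argument of Danchin \cite{D05}.

We use no result of \cite{LL}. Apart from textbook analysis, we quote only Lemma \ref{prod} and the classical solvability of \eqref{limU}.

Constants $C,c>0$ depend only on $d,\mathbf a,R^0,Q^0,\mu,\lambda,\gamma_\pm,\theta$. Constants $K$ may also depend on $T_0$, $\cM$ and the number $E_*$ in \eqref{H}. Neither kind depends on $\ep$, $T$ or a frequency parameter, unless we say so. We write $\n\cdot$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$.

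\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces}
Take a smooth dyadic partition of unity $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ on $\xi>0$, with $0\le\varphi\le1$ supported in $[3/4,8/3]$. Choose $j_0$ so that $\varphi(2^{-j}|k|)=0$ for all $j\le j_0$ and all frequencies $k$ of $\mathbb T$. Let $\Delta_j=\varphi(2^{-j}|D|)$ for $j>j_0$, and let $\Delta_{j_0}f$ be the mean of $f$. Then $f=\sum_{j\ge j_0}f_j$. We set
\[
\n f_\alpha=\sum_{j\ge j_0}2^{j\alpha}\n{f_j},\qquad\n f_{\tL^p_T(B^\alpha)}=\sum_{j\ge j_0}2^{j\alpha}\n{f_j}_{L^p(0,T;L^2)},
\]
and $\tC_T(B^\alpha)=\tL^\infty_T(B^\alpha)\cap C([0,T];B^\alpha)$. Replacing the sums by suprema defines the $B^\alpha_{2,\infty}$ norms. We have $B^\hd\hookrightarrow L^\infty$, $\tL^p_T(B^\alpha)\hookrightarrow L^p_T(B^\alpha)$ and $\FF^\alpha_T\hookrightarrow\GG^\alpha_T$.

For $\zeta>0$ let
\[
\omega_j=\min\{1,2^j/\zeta\},\qquad\n f_{\alpha,\zeta}=\sum_{j\ge j_0}\omega_j2^{j\alpha}\n{f_j}.
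\]
An index $\zeta$ on any other dyadic sum likewise means that its $j$th term is multiplied by $\omega_j$. For $\zeta\le2^{j_0}$ the weight equals $1$.

Let $J_M$ be the projection onto the modes $|k|\le M$. For $M\ge1$ and $\alpha'\ge0$, the following bounds and their space-time versions are immediate:
\begin{equation}\label{bern}
\begin{gathered}
\n{J_Mf}_{\alpha+\alpha'}\le CM^{\alpha'}\n f_\alpha,\qquad\n{(1-J_M)f}_{\alpha-\alpha'}\le CM^{-\alpha'}\n f_\alpha,\\
\n{(1-J_M)f}_\alpha\le C\n f_{\alpha,M}.
\end{gathered}
\end{equation}

\subsection{Product estimates}
The next lemma is classical; see \cite[Theorems 2.82 and 2.85, Corollary 2.86, Lemma 2.100 and Section 2.6.3]{BCD}. The proofs are the same on $\mathbb T$.

\begin{Lemma}\label{prod}
With constants depending also on the exponents,
\begin{align}
\n{fg}_{\alpha+\alpha'-\hd}&\le C\n f_\alpha\n g_{\alpha'}&&\text{if }\alpha,\alpha'\le\tfrac d2,\ \alpha+\alpha'>0,\label{P1}\\
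\n{fg}_{B^{\alpha+\alpha'-\hd}_{2,\infty}}&\le C\n f_\alpha\n g_{B^{\alpha'}_{2,\infty}}&&\text{if }\alpha\le\tfrac d2,\ \alpha'<\tfrac d2,\ \alpha+\alpha'\ge0,\label{P2}\\
\n{fg}_\alpha&\le C\big(\n f_\hd\n g_\alpha+\n g_\hd\n f_\alpha\big)&&\text{if }\alpha>0,\label{P3}\\
\sum_j2^{j\alpha}\n{[u\cdot\nabla,\Delta_j]f}&\le C\n{\nabla u}_\hd\n f_\alpha&&\text{if }-\tfrac d2<\alpha\le\tfrac d2+1.\label{P4}
\end{align}
The bounds \eqref{P1} and \eqref{P2} also hold in the $\tL^p_T$ spaces, with H\"older's rule for the time exponents.
\end{Lemma}

Thus $B^\hd$ and $\tL^\infty_T(B^\hd)$ are Banach algebras, and power series converge in small balls of both. For $\Psi\in\{I,H,\widetilde H\}$, factor $\Psi(y)-\Psi(y')$ as $y-y'$ times a power series, and factor $\widetilde H(y)$ as a sum of quadratic monomials times power series. By \eqref{P1}, there is $\delta>0$ such that
\begin{equation}\label{comp}
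\n{\Psi(y)-\Psi(y')}_\alpha\le C\n{y-y'}_\alpha,\qquad\n{\widetilde H(y)}_\alpha\le C\n y_\hd\n y_\alpha
\end{equation}
whenever $\n y_\hd,\n{y'}_\hd\le2\delta$ and $\hd-1\le\alpha\le\hd$. The same holds in $\tL^\infty_T$ norms. We take $\delta$ so small that $\ep\n n_\hd\le2\delta$ implies the pointwise bounds in Theorem \ref{main}(1). It will be decreased twice more, depending only on constants of type $C$.

\begin{Lemma}\label{wprod}
Uniformly in $\zeta$, and for $-\hd<\alpha\le\hd$,
\begin{align}
\n{fg}_{\hd-1,\zeta}&\le C\n f_\hd\n g_{\hd-1,\zeta},\label{W1}\\
\n{fg}_{\hd,\zeta}&\le C\big(\n f_\hd\n g_{\hd,\zeta}+\n g_\hd\n f_{\hd,\zeta}\big),\label{W2}\\
\sum_j\omega_j2^{j\alpha}\n{[u\cdot\nabla,\Delta_j]f}&\le C\n{\nabla u}_\hd\n f_{\alpha,\zeta}.\label{W3}
\end{align}
\end{Lemma}
\bProof
Let $f^\flat=\sum_{2^j<\zeta}f_j$ and $f^\sharp=f-f^\flat$. Only neighbouring blocks overlap, so for every exponent $\alpha$,
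\[
\n{f^\sharp}_\alpha+\zeta^{-1}\n{f^\flat}_{\alpha+1}\le C\n f_{\alpha,\zeta},\qquad\n{f^\flat}_\alpha\le C\n f_\alpha .
\]
In \eqref{W1} write $fg=fg^\sharp+fg^\flat$. In \eqref{W2} write $fg=f^\sharp g+f^\flat g^\sharp+f^\flat g^\flat$. In \eqref{W3} write $f=f^\sharp+f^\flat$. For the terms containing a $\sharp$, use $\omega_j\le1$ and \eqref{P1} or \eqref{P4}. For the remaining term, use $\omega_j\le2^j/\zeta$ and, respectively, \eqref{P1}, \eqref{P3} or \eqref{P4} with one more derivative.
\eProof

\section{Construction of the approximate solutions}
For $N\ge1/\ep$ we consider the Galerkin system
\begin{equation}\label{Gal}
\p_tX+\ep^{-1}LX-\cD X=J_N\big(r-\cQ(X,X)\big),\qquad X=J_NX,\qquad X(0)=J_NX_0 .
\end{equation}
It is a smooth ordinary differential equation on the open set $\ep\n n_\hd<2\delta$ of a finite-dimensional space. In Sections \ref{sec:decay} and \ref{sec:tail}, $X$ is a solution of \eqref{Gal} on $[0,T]$, with $T\le T_0$, which satisfies
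\begin{equation}\label{H}
E^\ep_T\le E_*,\qquad\ep\n n_{\tL^\infty_T(B^\hd)}\le\delta
\end{equation}
for a given number $E_*$.

Let $E^{\ep,\zeta}_T$ be the sum \eqref{E} with the weights $\omega_j$. H\"older's inequality in time on each block gives
\begin{equation}\label{E1}
\n\sigma_{\tL^\infty_T(B^\hd)}+\n X_{\GG^{\hd-1}_T}+\n u_{\FF^{\hd-1}_T}\le C(1+T_0)E^\ep_T ,
\end{equation}
and the same bound with the index $\zeta$ on both sides. Separating $2^j\ge\zeta$ from $2^j<\zeta$, we also find
\begin{equation}\label{E2}
\ep\n n_{\tL^\infty_T(B^\hd)}\le E^{\ep,\zeta}_T+\ep\zeta E^\ep_T\qquad(\zeta\ge1).
\end{equation}

\section{The averaged operators}\label{sec:op}
The group $\cL(\tau)$ commutes with $\Delta_j$, $J_M$ and $\PP$, and it is an isometry of every $B^\alpha$. It is the identity on $\Ker L$. On the mode $k$ of $\Ran L$ its eigenvalues are $e^{\pm ic_0|k|\tau}$. Hence, on trigonometric polynomials of bounded degree, $\cQ_\tau$ and $\cD_\tau$ are finite sums of terms $e^{i\xi\tau}\times(\text{operator})$. The averages $\bQ$ and $\bD$ are the terms with $\xi=0$.

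By \eqref{P1}, for $\alpha\in\{0,\theta\}$,
\begin{equation}\label{bil}
\n{\cQ(A,B)}_{\hd-1-\alpha}\le C\n A_\hd\n B_{\hd-\alpha}.
\end{equation}
By isometry, $\cQ_\tau$ satisfies the same bound, and so does its average $\bQ$. We extend $\bQ$ by density.

For $W=(0,q,\nabla\phi)\in\Ran L$ and $U=(\sigma,q_*,v)\in\Ker L$, the definition of $\cQ$ gives
\begin{align}
\cQ(W,W)&=\big(0,\ \Div(q\nabla\phi),\ \tfrac12\nabla(|\nabla\phi|^2+\kappa_{22}q^2)\big)\in\Ran L,\label{QWW}\\
\PP\cQ(U,U)&=\big(v\cdot\nabla\sigma,\ 0,\ \cP(v\cdot\nabla v)\big).\label{QUU}
\end{align}
The average of $\cL(\tau)$ is $\PP$. Therefore $\bQ(U,U)=\PP\cQ(U,U)$ and, by \eqref{QWW},
\begin{equation}\label{slow}
\PP\bQ(A,B)=\PP\cQ(\PP A,\PP B),\qquad\PP(\cQ_\tau-\bQ)(A,A)=2\PP\cQ\big(\PP A,\cL(\tau)\PP^\perp A\big).
\end{equation}
Next, $\cD$ commutes with $\PP$, so $\cD_\tau=\bD=\cD$ on $\Ker L$. On the mode $k$ of $\Ran L$, the operator $\cD$ is $-\bar\nu|k|^2$ times the projection onto one of the two coordinates that $\cL(\tau)$ rotates. Hence $\bD=\frac{\bar\nu}2\Delta$ on $\Ran L$. It follows that \eqref{limU} and \eqref{limV} are the two projections of
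\begin{equation}\label{limY}
\p_tY-\bD Y+\bQ(Y,Y)=0,\qquad Y(0)=X_0 .
\end{equation}

\begin{Lemma}\label{canc}
Let $U\in\Ker L$ and $V\in\Ran L$ be real trigonometric polynomials. Then
\[
\langle\bQ(V,V),V\rangle=0,\qquad\langle\Delta_j\bQ(U,V),\Delta_jV\rangle=0,\qquad\n{\bQ(V,V)}_{\hd-1}\le C\n{\nabla V}\,\n V_\hd .
\]
\end{Lemma}
\bProof
Write $U=(\sigma,q_*,v)$ and $W=\cL(\tau)V=(0,q,\nabla\phi)$, with $\phi$ of mean zero. Then $\p_\tau q=-c_0\Delta\phi$ and $\p_\tau\phi=-c_0q$. The derivative of a bounded function of $\tau$ has average zero.

By \eqref{QWW}, $\langle\cQ(W,W),W\rangle$ is a linear combination of $\int q^2\Delta\phi$ and $\int|\nabla\phi|^2\Delta\phi$. Both have average zero, because
\[
\p_\tau\int q^3=-3c_0\int q^2\Delta\phi,\qquad\p_\tau\int q|\nabla\phi|^2=c_0\int(q^2-|\nabla\phi|^2)\Delta\phi .
\]
This proves the first identity.

Integrating by parts and using $\Div v=0$, we see that $\langle\cQ(U,W),W\rangle$ is a linear combination of
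\[
\int fq\Delta\phi,\qquad\int f\,\nabla q\cdot\nabla\phi,\qquad\int\Delta\phi\,(v\cdot\nabla\phi),\qquad f\in\{\sigma,q_*\}.
\]
These are constant multiples of the $\tau$-derivatives of $\int fq^2$, $\int f|\nabla\phi|^2$ and $\int q\,v\cdot\nabla\phi$. Thus $\langle\bQ(U,V),V\rangle=0$. Since averages are invariant under translation in $\tau$, the map $\bQ(U,\cdot)$ commutes with $\cL(\tau)$, and hence with $L$. It preserves $\Ran L$ by \eqref{slow}, and $L^2=c_0^2\Delta$ there. So on $\Ran L$ it commutes with $\Delta_j$, and the second identity follows.

In $\bQ(V,V)$, two modes $l,m$ contribute to $k=l+m$ only if $\pm|l|\pm|m|=|k|$. This forces $k,l,m$ to be collinear. By \eqref{QWW} and the symmetry between $l$ and $m$,
\[
\big|\widehat{\bQ(V,V)}_k\big|\le C|k|\sum_{l\in\mathbb Rk,\ |k-l|\ge|k|/2}|\widehat V_l|\,|\widehat V_{k-l}| .
\]
The frequencies on a line $\Sigma$ through the origin are the integer multiples of one vector. So the Cauchy--Schwarz inequality gives $\sum_{l\in\Sigma}|\widehat V_l|\le C\n{\nabla V}$, uniformly in $\Sigma$. Apply Young's convolution inequality on each line, and sum the squares over the lines. This gives
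\[
\n{\Delta_j\bQ(V,V)}\le C2^j\n{\nabla V}\sum_{i\ge j-3}\n{V_i}.
\]
Multiplying by $2^{j(\hd-1)}$ and summing in $j$ completes the proof.
\eProof

\section{Decay properties}\label{sec:decay}
Let $Y=U+V$ be the limiting solution. It is constructed, independently of this section, in Section \ref{sec:lim}. Put $Z=Y_\ep-Y$.

\begin{Proposition}\label{decay}
Under \eqref{H}, the estimates of Theorem \ref{main}(2) hold on $[0,T]$. Moreover,
\begin{equation}\label{Zweak}
\n Z_{L^\infty_T(B^s)}\le K\tau^*(\ep),\qquad\n{\p_tY_\ep}_{L^1_T(B^{\hd-1})}\le K .
\end{equation}
\end{Proposition}
\bProof
{\it Step 1. The filtered equation.} We have
\begin{equation}\label{filt}
\p_tY_\ep=\cD_{t/\ep}Y_\ep-J_N\cQ_{t/\ep}(Y_\ep,Y_\ep)+J_N\cL(-t/\ep)r .
\end{equation}
By \eqref{E1}, $Y_\ep$ is bounded by $K$ in $\GG^{\hd-1}_T$, and so is $Y$. For $\alpha\in\{0,\theta\}$, \eqref{P1}, \eqref{comp} and interpolation give
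\begin{gather*}
\n r_{\hd-1-\alpha}\le C\ep\n n_{\hd-\alpha}\big(\n{\nabla u}_\hd+\n n_\hd^2\big),\\
\ep\n n_{\hd-\alpha}\le(\ep\n n_\hd)^{1-\alpha}(\ep\n n_{\hd-1})^\alpha\le K\ep^\alpha .
\end{gather*}
Thus $\n r_{L^1_T(B^s)}\le K\ep^\theta$. The case $\alpha=0$, together with \eqref{bil} and $\n{\cD_{t/\ep}Y_\ep}_{\hd-1}=\n{\cA u}_{\hd-1}$, gives the second bound in \eqref{Zweak}.

\smallskip
{\it Step 2. The corrector.} For $1\le M\le1/\ep$, let $A=J_MY_\ep$ and
\[
\Gamma(t)=\int_0^t\Big((\cD_{\tau/\ep}-\bD)A-J_M(\cQ_{\tau/\ep}-\bQ)(A,A)\Big)\,d\tau .
\]
We claim that, for some $C_M$ depending only on $M$ and on the same parameters as $C$,
\begin{equation}\label{Gam}
\n\Gamma_{L^\infty_T(B^{s+2})}\le KC_M\ep,\qquad\n{\PP\Gamma}_{L^\infty_T(B^{s+2})}\le KM^{3-\theta}\ep .
\end{equation}
The integrand of $\Gamma$ is a finite sum of terms $e^{i\xi\tau/\ep}$, with $\xi\ne0$, times fixed linear or quadratic functions of $A$. Integrate by parts once. Since $A$ is bounded in $L^\infty_T(B^{\hd-1})$ and $\p_tA$ is bounded in $L^1_T(B^{\hd-1})$, we obtain the first estimate.

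By \eqref{slow}, the integrand of $\PP\Gamma$ is $2\ep(\p_\tau\mathcal B_\tau)(A,A)$, where
\[
\mathcal B_\tau(A_1,A_2)=J_M\PP\cQ\big(\PP A_1,\ \cL(\tau/\ep)L^{-1}\PP^\perp A_2\big).
\]
The operator $L^{-1}$ gains one derivative on $\Ran L$. So \eqref{bern} and \eqref{bil} give, for $A_1=J_MA_1$,
\[
\n{\mathcal B_\tau(A_1,A_2)}_{s+2}\le CM^2\n{A_1}_{\hd-\theta}\n{A_2}_{\hd-1}\le CM^{3-\theta}\n{A_1}_{\hd-1}\n{A_2}_{\hd-1}.
\]
The same integration by parts now proves the second estimate. Note that the norm of $L^\infty_T(B^{s+2})$ controls that of $\FF^s_T$, up to a factor $K$.

\smallskip
{\it Step 3. The error equation.} Set $z=J_MZ-\Gamma$, so that
\begin{equation}\label{split}
Z=z+\Gamma+(1-J_M)Z .
\end{equation}
Since $M\le N$, we have $z(0)=0$. Subtracting \eqref{limY} from \eqref{filt} and applying $J_M$, we get
\begin{equation}\label{err}
\p_tz-\bD z+J_M\bQ(Y_\ep+Y,z)=F,
\end{equation}
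where
\[
F=\bD\Gamma+J_M\Big[\cL(-t/\ep)r-(\cQ_{t/\ep}-\bQ)(Y_\ep+A,Y_\ep-A)-\bQ\big(Y_\ep+Y,\Gamma+(1-J_M)Z\big)\Big].
\]
By \eqref{bern}, $Y_\ep-A$ and $(1-J_M)Z$ are bounded by $KM^{-\theta}$ in $\GG^s_T$. By \eqref{slow}, $\PP F$ involves $\Gamma$ only through $\PP\Gamma$. Hence \eqref{bil} and \eqref{Gam} yield
\begin{equation}\label{Fb}
\n F_{L^1_T(B^s)}\le K(\ep^\theta+M^{-\theta}+C_M\ep),\qquad\n{\PP F}_{L^1_T(B^s)}\le K(\ep^\theta+M^{-\theta}+M^{3-\theta}\ep).
\end{equation}

\smallskip
{\it Step 4. The non-oscillating part.} The mean of $q$ is conserved, so $\PP z=(z^1,0,z^3)$. Write $\frac12(U_\ep+U)=(\tilde\sigma,q_*,\tilde v)$. By \eqref{QUU} and \eqref{slow}, the projection of \eqref{err} onto $\Ker L$ is
\begin{align*}
\p_tz^3-\bar\mu\Delta z^3&=(\PP F)^3-J_M\cP(\tilde v\cdot\nabla z^3+z^3\cdot\nabla\tilde v),\\
\p_tz^1+J_M(\tilde v\cdot\nabla z^1)&=(\PP F)^1-J_M(z^3\cdot\nabla\tilde\sigma).
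\end{align*}
By \eqref{P1}, the products on the right are bounded in $B^s$ by $C\n{\tilde v}_\hd\n{z^3}_{s+1}$ and $C\n{\tilde\sigma}_\hd\n{z^3}_{s+1}$. Apply Lemma \ref{heat} to the first equation and then Lemma \ref{transp} to the second:
\[
\n{z^3}_{\FF^s_T}+\n{z^1}_{\tL^\infty_T(B^s)}\le K\n{\PP F}_{L^1_T(B^s)} .
\]
In these norms $(1-J_M)\PP Z$ is bounded by $KM^{-\theta}$, by \eqref{E1} and \eqref{bern}. Choosing $M=\ep^{-1/3}$ in \eqref{Gam}, \eqref{split} and \eqref{Fb}, we conclude that
\begin{equation}\label{rate1}
\n{\sigma-\sigma_*}_{\tL^\infty_T(B^s)}+\n{\cP u-v}_{\FF^s_T}\le K\ep^{\theta/3}.
\end{equation}

\smallskip
{\it Step 5. The acoustic part.} Let $M\in[1,1/\ep]$ be arbitrary again. Since $\PP z=J_M\PP Z-\PP\Gamma$, \eqref{bern}, \eqref{Gam} and \eqref{rate1} give
\[
\n{\PP z}_{L^2_T(B^{s+1})}\le K(M+C_M)\ep^{\theta/3}.
\]
Project \eqref{err} onto $\Ran L$, where $\bD=\frac{\bar\nu}2\Delta$. By \eqref{bil} and Lemma \ref{heat},
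\[
\n{\PP^\perp z}_{\FF^s_T}\le K\big(\n F_{L^1_T(B^s)}+\n{\PP z}_{L^2_T(B^{s+1})}\big).
\]
Together with \eqref{split}, this shows that $\n{V_\ep-V}_{\GG^s_T}\le K\tau^*(\ep)$, where
\[
\tau^*(\ep):=\min_{M\in\mathbb N,\ 1\le M\le1/\ep}\Big(M^{-\theta}+(M+C_M)\ep^{\theta/3}\Big).
\]
This function is increasing, tends to $0$ with $\ep$, and is at least $\ep^{\theta/3}$. The first bound in \eqref{Zweak} follows.
\eProof

\section{Estimate of the high-frequency tail}\label{sec:tail}
Set $\eta(\zeta)=\n{n_0}_{\hd,\zeta}+\n{u_0}_{\hd-1,\zeta}$. By dominated convergence, $\eta(\zeta)\to0$ as $\zeta\to\infty$.

\begin{Proposition}\label{tail}
Under \eqref{H}, we have $E^{\ep,\zeta}_T\le K\eta(\zeta)$ for every $\zeta>0$.
\end{Proposition}
\bProof
{\it Step 1. Linear estimate.} Let $\mathcal T=\p_t+J_N(u\cdot\nabla)$ and $\mathcal C_j=[u\cdot\nabla,\Delta_j]$. From \eqref{Gal},
\begin{align*}
\mathcal Tq_j+\tfrac{c_0}\ep\Div u_j&=J_Nf^1_j,&f^1_j&=\mathcal C_jq-\Delta_j(q\Div u),\\
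\mathcal Tu_j+\tfrac{c_0}\ep\nabla q_j-\cA u_j&=J_Nf^2_j,&f^2_j&=\mathcal C_ju+\Delta_jg,\\
\mathcal T\nabla q_j+\tfrac{c_0}\ep\nabla\Div u_j&=J_Nf^3_j,&f^3_j&=\mathcal C_j\nabla q-\Delta_j\Big(\sum_i\p_iq\,\nabla u^i+\nabla(q\Div u)\Big).
\end{align*}
Define
\begin{gather*}
e_j=h_j\n{q_j}+\n{u_j},\qquad D_j=2^{2j}\big(h_j^{-1}\n{q_j}+\n{u_j}\big)\ \ (j>j_0),\qquad D_{j_0}=0,\\
S_j=\n{\nabla u}_{L^\infty}e_j+\n{f^1_j}+\n{f^2_j}+\ep\n{f^3_j}.
\end{gather*}
We claim that
\begin{equation}\label{block}
\sup_{[0,t]}e_j+\int_0^tD_j\,d\tau\le Ce_j(0)+C\int_0^tS_j\,d\tau .
\end{equation}

We use a Lyapunov functional of the kind introduced in \cite{D00}. The field $y_j=u_j+\frac{\bar\nu\ep}{c_0}\nabla q_j$ satisfies
\[
\mathcal Ty_j+\tfrac{c_0}\ep\nabla q_j-\bar\mu\Delta\cP u_j=J_N\big(f^2_j+\tfrac{\bar\nu\ep}{c_0}f^3_j\big).
\]
Let $\Lambda_j^2=2\n{q_j}^2+\n{u_j}^2+\n{y_j}^2$, so that $\Lambda_j\approx e_j$. Test the equations for $q_j,u_j,y_j$ with $2q_j,u_j,y_j$. The projection $J_N$ drops out, and the terms of order $1/\ep$ cancel. Integrating the convection terms by parts, we get
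\[
\frac12\frac d{dt}\Lambda_j^2+\bar\nu\n{\nabla q_j}^2+2\bar\mu\n{\nabla\cP u_j}^2+\bar\nu\n{\Div u_j}^2\le CS_j\Lambda_j .
\]
For $j=j_0$ this gives \eqref{block}. For $j>j_0$ the dissipation is at least $c2^{2j}h_j^{-2}\Lambda_j^2$. This gives \eqref{block} with $2^{2j}h_j^{-2}\n{u_j}$ in place of $2^{2j}\n{u_j}$, which suffices when $\ep2^j\le1$. When $\ep2^j>1$, the equation for $u_j$ alone gives
\[
\frac d{dt}\n{u_j}+c2^{2j}\n{u_j}\le C\ep^{-1}2^j\n{q_j}+CS_j\le C2^{2j}h_j^{-1}\n{q_j}+CS_j .
\]
The time integral of the right-hand side has just been bounded, so \eqref{block} follows.

\smallskip
{\it Step 2. Nonlinear estimate.} Let $e$, $D$ and $S$ be the sums of $e_j$, $D_j$ and $S_j$ with the weights $\omega_j2^{j(\hd-1)}$. We have $\n{\nabla u}_{\hd,\zeta}\le CD$. Since $2^{2j}\n{q_j}^2\le e_jD_j$ for $j>j_0$, we also have $\n{\nabla q}_{\hd-1,\zeta}\le C\sqrt{eD}$.

By \eqref{W1} and \eqref{W3}, the commutators, $q\Div u$ and $\ep\p_iq\nabla u^i$ contribute at most $C\n{\nabla u}_\hd e$ to $S$. Two terms remain. By \eqref{W2}, \eqref{W1}, \eqref{comp} and \eqref{H},
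\begin{align*}
\ep\n{q\Div u}_{\hd,\zeta}&\le C\n{\nabla u}_\hd e+C\delta D,\\
\n g_{\hd-1,\zeta}&\le C\delta D+C\n n_\hd\big(\n\sigma_{\hd,\zeta}+\sqrt{eD}\big).
\end{align*}
Put $\beta=\n{\nabla u}_\hd+\n n_\hd+\delta^{-1}\n n_\hd^2$. Then $\int_0^T\beta\le K$ by \eqref{E1}, and
\[
S(t)\le C\delta D(t)+C\beta(t)E^{\ep,\zeta}_t .
\]
Let $\mathcal E_t$ be the part of $E^{\ep,\zeta}_t$ that involves $q$ and $u$. Sum \eqref{block}, and take $\delta$ small enough to absorb $C\delta\int_0^tD$. This gives
\begin{equation}\label{qu}
\mathcal E_t\le C\eta(\zeta)+C\int_0^t\beta E^{\ep,\zeta}_\tau\,d\tau .
\end{equation}

Finally, $\p_t\sigma+J_N(u\cdot\nabla\sigma)=-J_N(\sigma\Div u)$. By \eqref{W2}, $\n{\sigma\Div u}_{\hd,\zeta}\le C\beta\n\sigma_{\hd,\zeta}+CE_*D$. So Lemma \ref{transp} gives
\[
\n\sigma_{\tL^\infty_t(B^\hd),\zeta}\le K\Big(\eta(\zeta)+\int_0^t\beta E^{\ep,\zeta}_\tau\,d\tau+\mathcal E_t\Big).
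\]
Combining this with \eqref{qu}, we obtain $E^{\ep,\zeta}_t\le K\eta(\zeta)+K\int_0^t\beta E^{\ep,\zeta}_\tau\,d\tau$. Gr\"onwall's inequality completes the proof.
\eProof

\section{Well-posedness of the limiting equations}\label{sec:lim}
For \eqref{limU} we use two classical facts; see \cite[Chapters 3 and 5]{BCD}, and \cite{D02} for the periodic setting. First, for divergence-free data in $B^{\hd-1}$, the Navier--Stokes equations have a unique solution $v\in\tC_{T^*}(B^{\hd-1})$ with $\underline v\in L^1_{T^*}(B^{\hd+1})$, for some $T^*>0$. Second, for such $v$ and $T^*\le\infty$, the transport equation with data in $B^\hd$ has a unique solution in $\tC_{T^*}(B^\hd)$.

\begin{Proposition}\label{wp}
Equation \eqref{limV} has a unique solution $V\in\tC_{T^*}(B^{\hd-1})\cap L^1_{T^*}(B^{\hd+1})$ with values in $\Ran L$.
\end{Proposition}
\bProof
Consider, in the finite-dimensional space $J_N\Ran L$, the equation
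\[
\p_tV_N-\tfrac{\bar\nu}2\Delta V_N+J_N\bQ(V_N+2J_NU,V_N)=0,\qquad V_N(0)=J_NV(0).
\]
Lemma \ref{canc} gives $\n{V_N(t)}^2+\bar\nu\int_0^t\n{\nabla V_N}^2\le\n{V(0)}^2$, which is finite because $d\ge2$. So $V_N$ exists up to $T^*$. Apply Lemma \ref{heat} with $f_0=2J_N\bQ(J_NU,V_N)$ and $\beta=C\n{\nabla V_N}$, as Lemma \ref{canc} allows:
\[
\n{V_N}_{\FF^{\hd-1}_{T^*}}\le Ce^{C\n{V(0)}^2}\n{V(0)}_{\hd-1}.
\]
By \eqref{bil}, $\p_tV_N$ is bounded in $L^1_{\rm loc}(B^{\hd-1})$. Let $V$ be a limit given by Lemma \ref{helly}. By \eqref{bern}, the convergence is strong in $L^2_{\rm loc}(B^{\hd-\theta})$, so \eqref{bil} lets us pass to the limit in the equation. Thus $V$ is a solution in the required class.

If $V'$ is another solution, then $z=V-V'$ satisfies $\p_tz-\frac{\bar\nu}2\Delta z=-\bQ(V+V'+2U,z)$. By \eqref{bil} and Lemma \ref{heat}, $z=0$ on every finite interval.
\eProof

\section{Proof of Theorem \ref{main}}
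If $\cM=0$, then $X_0=0$ and $X=0$ is a solution, so only Step 4 is needed. We therefore assume $\cM>0$.

\smallskip
{\it Step 1. Uniform bounds.} Let $X$ solve \eqref{Gal} and satisfy \eqref{H}, and let $1\le\zeta\le1/\ep$. The terms of $E^\ep_T$ with $2^j\ge\zeta$ sum to at most $E^{\ep,\zeta}_T$. In the other terms $1\le h_j\le2$, and we insert
\[
X=U+\cL(t/\ep)V+\cL(t/\ep)Z .
\]
The first two summands contribute at most $C_0\cM$, where $C_0$ is a constant of type $C$. The last contributes at most $K\zeta^3\n Z_{L^\infty_T(B^s)}$. Propositions \ref{decay} and \ref{tail} and \eqref{E2} therefore give
\begin{equation}\label{close}
E^\ep_T\le C_0\cM+K\eta(\zeta)+K\zeta^3\tau^*(\ep),\qquad\ep\n n_{\tL^\infty_T(B^\hd)}\le K\eta(\zeta)+\ep\zeta E_* .
\end{equation}
Enlarging $C_0$, we also have $E^\ep_0\le C_0\cM+\ep\n{q_0}_\hd$ at $T=0$.

Set $E_*=2C_0\cM$, which fixes $K$. Choose first $\zeta$ large and then $\ep_0\le1/\zeta$ small, so that two things hold for all $\ep\le\ep_0$. The right-hand sides in \eqref{close} are at most $\frac34E_*$ and $\frac12\delta$, and \eqref{H} holds with strict inequalities at $T=0$. Both quantities in \eqref{H} are continuous in $T$, and \eqref{H} keeps $X$ in a compact subset of the domain of \eqref{Gal}. Hence, for every $\ep\le\ep_0$ and $N\ge1/\ep$, the solution of \eqref{Gal} exists on $[0,T_0]$ and satisfies \eqref{H} there.

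\smallskip
{\it Step 2. Existence.} Fix $\ep\le\ep_0$ and denote these solutions by $X^N=(n^N,u^N)$. By \eqref{Zweak}, Lemma \ref{helly} applies to $\cL(-t/\ep)X^N$. So a subsequence of $X^N$ converges mode by mode to some $X$. This limit satisfies \eqref{H} and the bounds of Propositions \ref{decay} and \ref{tail} on $Z$ and $E^{\ep,\zeta}_{T_0}$.

By Proposition \ref{tail} and \eqref{bern},
\[
\ep\n{(1-J_M)n^N}_{L^\infty_{T_0}(B^\hd)}+\n{(1-J_M)u^N}_{\FF^{\hd-1}_{T_0}}\le K\eta(M)
\]
uniformly in $N$, and the same bound holds for $X$. Therefore $n^N(t)\to n(t)$ boundedly in $B^\hd$ for each $t$, and $u^N\to u$ in $L^1_{T_0}(B^{\hd+1})\cap L^2_{T_0}(B^\hd)$. By \eqref{P1}, \eqref{comp} and dominated convergence, the nonlinear terms converge in $L^1_{T_0}(B^{\hd-1})$. Thus $X$ solves \eqref{sys}, and by Lemma \ref{helly} it belongs to the stated class. This proves existence, (1) and (2).

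\smallskip
{\it Step 3. Critical convergence.} The second bound in \eqref{close} holds for every $\zeta\ge1$. Letting $\ep\to0$ and then $\zeta\to\infty$ shows that the first term in (3) tends to zero.

In the other three terms, the blocks with $2^j<\zeta$ contribute at most $K\zeta^3\tau^*(\ep)$, by \eqref{Zweak}. The blocks of $Y_\ep$ with $2^j\ge\zeta$ contribute at most $K\eta(\zeta)$, by the weighted form of \eqref{E1} and Proposition \ref{tail}. The blocks of $Y$ with $2^j\ge\zeta$ contribute the tail of a convergent series that does not depend on $\ep$. Letting $\ep\to0$ and then $\zeta\to\infty$ proves (3).

\smallskip
{\it Step 4. Uniqueness.} Let $(n',u')$ be a second solution in the same class. In this step $K$ may depend on $\ep$ and on both solutions. By continuity and a shift of time, it suffices to show that the solutions agree near $t=0$. For small $t\le1$ we have $\ep\n{n'}_\hd\le2\delta$. The differences $m=n'-n$ and $w=u'-u$ vanish at $t=0$ and satisfy
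\begin{align*}
\p_tm+u'\cdot\nabla m&=-m\Div u'-\Div(nw)-\tfrac{c_0}\ep(0,\Div w),\\
\p_tw-\cA w&=I(\ep n)\cA w-u'\cdot\nabla w-w\cdot\nabla u+f,
\end{align*}
where
\[
f=\big(I(\ep n')-I(\ep n)\big)\cA u'-\tfrac{c_0}\ep\nabla m_2-\tfrac1\ep H(\ep n')\nabla m-\tfrac1\ep\big(H(\ep n')-H(\ep n)\big)\nabla n .
\]
Set
\[
\Phi(t)=\sup_j2^{j(\hd-2)}\Big(\n{w_j}_{L^\infty_t(L^2)}+2^{2j}\n{w_j}_{L^1_t(L^2)}\Big),\qquad\beta=1+\n{u'}_{\hd+1}\in L^1 .
\]
Lemma \ref{transp}, \eqref{P1} and Gr\"onwall's inequality give, for every integer $\ell\ge1$,
\begin{equation}\label{m}
\n{m(t)}_{\hd-1}\le K\int_0^t\n w_\hd\,d\tau\le K\big(\ell\,\Phi(t)+2^{-\ell}\big).
\end{equation}
In the last inequality we bounded the first $\ell$ blocks by $\Phi$, and the others by the $L^1(B^{\hd+1})$ norm of $w$.

By \eqref{P2} and \eqref{comp}, $\n f_{B^{\hd-2}_{2,\infty}}\le K\beta\n m_{\hd-1}$. Also, $\Phi(t)$ controls the norm of $w$ in $\tL^2_t(B^{\hd-1}_{2,\infty})$. The energy estimate for each $w_j$ and the space-time form of \eqref{P2} then give
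\[
\Phi(t)\le C\Big(\delta+\n{(u,u')}_{\tL^2_t(B^\hd)}\Big)\Phi(t)+K\int_0^t\beta\n m_{\hd-1}\,d\tau .
\]
We take $\delta$ so small that $C\delta\le\frac14$. The first term on the right is then absorbed for small $t$. Inserting \eqref{m} and applying Gr\"onwall's inequality, we find
\[
\Phi(t)\le K2^{-\ell}\exp\Big(K\ell\int_0^t\beta\,d\tau\Big).
\]
For $t$ so small that $K\int_0^t\beta<\log2$, let $\ell\to\infty$. This gives $w=0$, and then $m=0$ by \eqref{m}.
\eProof

\appendix
\section{Three elementary lemmas}

\begin{Lemma}\label{transp}
Let $-\hd<\alpha\le\hd$, and let $J$ be some $J_M$ or the identity. If $z=Jz\in\tC_T(B^\alpha)$ solves $\p_tz+J(u\cdot\nabla z)=f$, then for every $\zeta>0$,
\[
\n z_{\tL^\infty_T(B^\alpha),\zeta}\le\exp\Big(C\int_0^T\n{\nabla u}_\hd\Big)\Big(\n{z(0)}_{\alpha,\zeta}+\int_0^T\n f_{\alpha,\zeta}\Big).
\]
\end{Lemma}
\bProof
Apply $\Delta_j$ and test with $z_j=Jz_j$. This gives
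\[
\frac d{dt}\n{z_j}\le\tfrac12\n{\Div u}_{L^\infty}\n{z_j}+\n{[u\cdot\nabla,\Delta_j]z}+\n{f_j}.
\]
Integrate in time, sum with the weights $\omega_j2^{j\alpha}$, and use \eqref{W3} and Gr\"onwall's inequality.
\eProof

\begin{Lemma}\label{heat}
Let $z\in\tC_T(B^\alpha)\cap L^1_T(B^{\alpha+2})$ solve $\p_tz-\nu'\Delta z+f_0=f$, with $\nu'\in\{\bar\mu,\bar\nu/2\}$. Suppose that $\langle\Delta_jf_0,z_j\rangle=0$ for all $j$, and that $\n f_\alpha\le\beta(t)\n z_{\alpha+1}+\psi(t)$. Then
\[
\n z_{\FF^\alpha_T}\le C\exp\Big(CT+C\int_0^T\beta^2\Big)\Big(\n{z(0)}_\alpha+\int_0^T\psi\Big).
\]
The term $CT$ can be omitted if $z$ has mean zero.
\end{Lemma}
\bProof
For $j>j_0$ we have $\frac d{dt}\n{z_j}+c2^{2j}\n{z_j}\le\n{f_j}$. For $j=j_0$ the same holds with $C\n{z_{j_0}}$ added on the right. Integrate in time and sum with the weights $2^{j\alpha}$. Since $\n z_{\alpha+1}^2\le\n z_\alpha\n z_{\alpha+2}$, the term $\beta\n z_{\alpha+1}$ is at most a small multiple of $\n z_{\alpha+2}$ plus $C\beta^2\n z_\alpha$. Absorb the former and apply Gr\"onwall's inequality.
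\eProof

\begin{Lemma}\label{helly}
Let $f^N(0)$ be bounded in $B^\alpha$ and $\p_tf^N$ be bounded in $L^1_{\rm loc}(B^\alpha)$. Along a subsequence, every Fourier coefficient of $f^N$ converges at every time, and locally boundedly, to that of some $f$. The space-time norms used above are lower semicontinuous under this convergence. If the Fourier coefficients of $f$ are continuous and $f\in\tL^\infty_T(B^{\alpha'})$, then $f\in\tC_T(B^{\alpha'})$.
\end{Lemma}
\bProof
The three claims follow, respectively, from Helly's selection theorem with a diagonal argument, from Fatou's lemma, and from the uniform convergence of $\sum_jf_j$. In our applications the coefficients of $f$ are continuous because $f$ solves an evolution equation in integrated form.
\eProof

\end{document}
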